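\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\del}{\partial}
\newcommand{\N}{\nabla}
\newcommand{\LL}{\mathcal L}
\newcommand{\brs}[1]{\left| #1 \right|}
\newcommand{\IP}[1]{\left< #1 \right>}
\newcommand{\til}[1]{\widetilde{#1}}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{A short proof of convergence for Ricci-Yang-Mills flow on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Streets' theorem on the long-time behavior of Ricci-Yang-Mills flow on torus bundles over Riemann surfaces. It uses the maximum principle, linear parabolic estimates, and the inequalities of Trudinger and Aubin, and it needs no blowup analysis. On the sphere the base metrics converge without pulling back by diffeomorphisms.
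\end{abstract}


\maketitle

\section{Introduction}

Let $T^k \to M \to \Sigma$ be a principal torus bundle over a compact connected Riemann surface, with projection $\pi$, and let $h$ be an inner product on $\mathfrak t^k$. The \emph{Ricci-Yang-Mills flow}, introduced by Streets \cite{Thesis} and Young \cite{Young}, couples a metric $g$ on $\Sigma$ to a connection $\mu$ with curvature $F$ through
\begin{equation} \label{f:RYM}
\del_t g = -2 \Rc_g + F^2, \qquad \del_t \mu = - d_g^* F,
\end{equation}
where $F^2_{ij} = g^{pq} h(F_{ip}, F_{jq})$. This system also governs certain torus-invariant solutions of generalized Ricci flow and of pluriclosed flow (cf. \cite{GRFbook, S2}).

When $F = 0$ we recover Ricci flow on surfaces, whose behavior was determined by Hamilton \cite{Hamilton} and Chow \cite{Chow}. Struwe \cite{Struwe} later gave a proof based on the Liouville energy. Streets adapted that method to (\ref{f:RYM}) in \cite{S1}, assuming a bound on the Sobolev constant, and obtained the complete picture in \cite{S2}. Parts of the picture have since been extended to pluriclosed flow without symmetry. Garcia-Fernandez, Jordan and Streets \cite{GJS} prove convergence on standard Hopf surfaces, and long-time existence over bases of positive genus is shown in \cite{GJS, FSV}. Our purpose is to give a direct proof of the whole of the main theorem of \cite{S2}.

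\begin{thm} \label{t:main}
Let $(g_t, \mu_t)$, $t \in [0,T)$, be the maximal solution of (\ref{f:RYM}) with arbitrary smooth initial data, and let $G_t = \pi^* g_t + \tr_h \mu_t \otimes \mu_t$.
\begin{enumerate}
\item If $\chi(\Sigma) < 0$, then $T = \infty$ and $(M, \frac{G_t}{2t})$ has Gromov-Hausdorff limit $(\Sigma, g_\Sigma)$, where $g_\Sigma$ is the metric of curvature $-1$ conformal to $g_0$.
\item If $\chi(\Sigma) = 0$, then $T = \infty$ and the Gromov-Hausdorff limit of $(M, \frac{G_t}{2t})$ is a point.
\item If $\chi(\Sigma) > 0$ and $c_1(M) = 0$, then $T < \infty$. As $t \to T$, we have $(T-t)\brs{F}^2 \to 0$, and $\frac{g_t}{2(T-t)}$ converges smoothly to a metric $g_\Sigma$ of curvature $1$. Moreover $(M, \frac{G_t}{2(T-t)})$ converges to $(\Sigma \times \mathbb R^k, g_\Sigma \times h)$ in the pointed $C^\infty$ topology.
\item If $\chi(\Sigma) > 0$ and $c_1(M) \neq 0$, then $T = \infty$. There is a metric $g_\Sigma$ of curvature $1$, with area form $\omega_\Sigma$, such that
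\[
g_t \to \tfrac12 \brs{\zeta}^2 g_\Sigma, \qquad F_{\mu_t} \to \zeta\, \omega_\Sigma
\]
smoothly, where $\zeta = \frac{1}{4\pi} \int_\Sigma F_{\mu_0}$.
\end{enumerate}
\end{thm}

\begin{rmk}
In case (3), \cite{S2} prints the scale factor as $T - 2t$ and the flat factor as $\mathbb R$. These must be read as $2(T-t)$ and $\mathbb R^k$. In case (4), \cite{S2} obtains convergence after pulling back by a family of diffeomorphisms, which here can be taken to be the identity.
\end{rmk}

\begin{rmk}
In \cite{S2}, regularity comes from the $H^2$ estimates of \cite[\S 4]{S1}. Case (3) uses a Perelman-type entropy, noncollapsing, a compactness theorem for flows, and the classification of two-dimensional $\kappa$-solutions. Case (4) uses a gauge-modified flow and concentration-compactness. We need none of these, and we do not use the Hamilton--Chow theorem. The argument runs as follows.
\begin{itemize}
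\item One pointwise identity (Lemma \ref{l:W}) shows that the flow continues as long as the metric is bounded below.
\item Cases (1) and (2) reduce to finding the growth rate of the area.
\item Case (4) follows from one explicit subsolution of the heat equation (Proposition \ref{p:Theta}).
\item In case (3), solving a linear heat equation produces metrics $\til g_t$ of \emph{positive curvature} which are uniformly equivalent to $g_t$. The Liouville energy of $\til g_t$, normalized by the area of $g_t$, is monotone (Proposition \ref{p:mixed}), and this bounds the geometry. The maximum principle for the Schwarzian of $g_t$ then gives convergence.
\end{itemize}
\end{rmk}

\begin{rmk}
Several ingredients are borrowed. The scalar reduction, the energy identity, and the use of $\brs{\N f}^2$ to absorb the bundle curvature come from \cite{S1, S2}. Applying Aubin's inequality in a balanced gauge follows \cite{Struwe, S2}. The function $\psi$ of \S \ref{ss:trivial} is, up to a factor, a solution of the dilaton flow of \cite{S3}. On a flat background, Lemma \ref{l:W} is an instance of the evolution of generalized scalar curvature found there. The subsolution in Proposition \ref{p:Theta} is modeled on Donaldson's distance between Hermitian metrics \cite{Donaldson} and on the Schwarz lemma of \cite{GJS}. The device of recentering at a subsequential limit is also used in \cite{GJS}. The Schwarzian of a metric is classical (cf. \cite{OS}). It appears as a trace-free second fundamental form in Wolff's maximum principle proof of convergence for Ricci flow on positively curved spheres \cite{Wolff}. We have not seen Propositions \ref{p:mixed} and \ref{p:noncollapse} elsewhere.
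\end{rmk}

The paper is organized as follows. In \S \ref{s:background} we fix notation and state the classical inequalities we need. The a priori estimates are proved in \S \ref{s:estimates}, and the four cases of Theorem \ref{t:main} are deduced in \S \ref{s:convergence}.

\section{Background} \label{s:background}

\subsection{Setup and scalar reductions}

We take for granted short-time existence and uniqueness for (\ref{f:RYM}) \cite{Thesis, Young}. We also use the standard interior estimates for linear parabolic equations, namely the Krylov--Safonov, $W^{2,1}_p$ and Schauder estimates \cite{Lieberman}. The last two apply equally to systems with scalar principal part.

By uniformization there is a background metric $g_\Sigma$, conformal to $g_0$, with constant scalar curvature $R_\Sigma \in \{-2,0,2\}$. Let $A_\Sigma$ be its area. If $\chi = \chi(\Sigma) > 0$, then $\Sigma = S^2$ and we call any such metric \emph{round}. Round metrics differ by M\"obius transformations, and any of them may serve as background.

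Undecorated norms and operators refer to $g_t$ and $h$, and $\square = \del_t - \Delta$. A bar denotes the mean with respect to the background metric. The letters $c, C$ denote positive constants independent of time. With $\omega$ the area form of $g$ and $R$ its scalar curvature, define $\phi : \Sigma \to \mathfrak t^k$ and $S : \Sigma \to \mathbb R$ by
\[
F = \phi\, \omega, \qquad S = R - \brs{\phi}^2.
\]

\begin{lemma} \label{l:reduction}
We have $\del_t g = -Sg$ and $\del_t \mu = * d\phi$. Hence $g_t = e^{u} g_\Sigma$, and
\begin{equation} \label{f:system}
\square u = \brs{\phi}^2 - R_\Sigma e^{-u}, \qquad \square \phi = S \phi.
\end{equation}
Furthermore, for $t \geq t_0$,
\begin{equation} \label{f:min}
\min e^{u(t)} \geq \min e^{u(t_0)} - R_\Sigma (t - t_0).
\end{equation}
\end{lemma}

\begin{proof}
On a surface $2\Rc = Rg$, $F^2 = \brs{\phi}^2 g$ and $-d^*F = *d\phi$. The equation for $u$ follows from $R = R_\Sigma e^{-u} - \Delta u$. The identity $\del_t F = d * d\phi$ reads $\del_t (e^u \phi) = \Delta_\Sigma \phi$, which is the equation for $\phi$. Finally, apply the minimum principle to $\del_t e^u = \Delta_\Sigma u - R_\Sigma + e^u \brs{\phi}^2$.
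\end{proof}

For $\lambda > 0$, the pair $\big(\lambda^{-1} g(t_0 + \lambda t),\, \lambda^{1/2} \phi(t_0 + \lambda t)\big)$ again solves (\ref{f:system}). We call this \emph{rescaling by $\lambda$}.

\begin{lemma} \label{l:potential}
Let $\zeta = A_\Sigma^{-1} \int_\Sigma F$. There are functions $f_t : \Sigma \to \mathfrak t^k$ with
\[
\del_t f = \phi, \qquad \Delta f = \phi - e^{-u} \zeta, \qquad \square f = e^{-u} \zeta.
\]
\end{lemma}

\begin{proof}
Solve $\Delta_\Sigma f_0 = e^{u} \phi - \zeta$ at time $0$ and put $f_t = f_0 + \int_0^t \phi$. The equation persists because $\del_t (e^u \phi) = \Delta_\Sigma \phi$.
\end{proof}

Since $H^2(\Sigma; \mathbb Z^k)$ has no torsion, $c_1(M) = 0$ exactly when $\zeta = 0$.

\subsection{Energy functional}

Define the area, the Yang-Mills energy and the Liouville energy by
\[
A = \int_\Sigma dV_g, \qquad E = \int_\Sigma \brs{\phi}^2 dV_g, \qquad \LL(w) = \int_\Sigma \left( \tfrac12 \brs{dw}_\Sigma^2 + R_\Sigma w \right) dV_\Sigma.
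\]
If $R_w$ and $dV_w$ are the scalar curvature and area element of $e^w g_\Sigma$, integration by parts gives
\begin{equation} \label{f:variation}
\delta \LL = \int_\Sigma R_w\, \delta w\, dV_w.
\end{equation}

\begin{lemma} \label{l:energy}
Along the flow,
\[
A' = - \int_\Sigma S\, dV_g = E - 4\pi\chi, \qquad \left( \LL(u) + E \right)' = - \int_\Sigma \left( S^2 + 2 \brs{\N \phi}^2 \right) dV_g.
\]
\end{lemma}

\begin{proof}
The first formula is Gauss--Bonnet. For the second, add $\LL(u)' = -\int RS\, dV_g$ and $E' = \int (S \brs{\phi}^2 - 2 \brs{\N \phi}^2)\, dV_g$.
\end{proof}

We use two classical inequalities. Trudinger's inequality \cite{Trudinger, Moser} implies that for $p < \infty$,
\begin{equation} \label{f:Trudinger}
\| dw \|_{L^2} \leq K \quad \Longrightarrow \quad \| e^{w - \overline w} \|_{L^p(g_\Sigma)} \leq C(p, K, g_\Sigma).
\end{equation}
Aubin's inequality \cite{Aubin} (cf. \cite{ChangHang}) states that on the unit sphere in $\mathbb R^3$, for every $\epsilon > 0$,
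\begin{equation} \label{f:Aubin}
\int x\, e^w dV = 0 \quad \Longrightarrow \quad \log \int e^{w - \overline w} dV \leq \left( \frac{1}{32\pi} + \epsilon \right) \int \brs{dw}^2 dV + C_\epsilon.
\end{equation}
By Hersch's lemma \cite{Hersch}, any conformal metric on the sphere satisfies the hypothesis of (\ref{f:Aubin}) after a M\"obius transformation. We need the following standard consequence.

\begin{lemma} \label{l:balanced}
Let $\Sigma = S^2$. For every smooth $w$ there is a round metric $\gamma$ such that, writing $e^w g_\Sigma = e^v \gamma$,
\[
\tfrac18 \| dv \|_{L^2}^2 \leq \LL(w) - 8\pi \log \int_\Sigma e^w dV_\Sigma + C,
\]
where $C$ is universal.
\end{lemma}

\begin{proof}
Regard $\LL$ as a function of the metric $e^w g_\Sigma$. Its variation (\ref{f:variation}) does not involve the background, so changing the background changes $\LL$ by a constant. Along a path of round metrics the variation is twice that of the area, so $\LL$ vanishes on all round metrics. The constant is therefore zero, and $\LL(w) = \frac12 \|dv\|_{L^2}^2 + 8\pi \overline v$, with the mean taken with respect to $\gamma$. Choose $\gamma$ by Hersch's lemma and apply (\ref{f:Aubin}) with $\epsilon = \frac{1}{64\pi}$.
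\end{proof}

\section{A priori estimates} \label{s:estimates}

\subsection{Evolution equations}

For any function $w$, Bochner's formula and $\del_t g = (\brs{\phi}^2 - R) g$ give
\begin{equation} \label{f:Bochner}
\square \brs{\N w}^2 = -2 \brs{\N^2 w}^2 - \brs{\phi}^2 \brs{\N w}^2 + 2 \IP{\N \square w, \N w}.
\end{equation}

\begin{lemma} \label{l:W}
The function $W = \brs{\phi}^2 + \frac12 \brs{\N u}^2$ satisfies
\[
\square W = -2 \brs{\N \phi - \tfrac12 \N u \otimes \phi}^2 - \brs{\N^2 u + \brs{\phi}^2 g}^2 + 2 R_\Sigma e^{-u} W.
\]
\end{lemma}

\begin{proof}
By (\ref{f:system}), (\ref{f:Bochner}) and $R = R_\Sigma e^{-u} - \Delta u$,
\begin{align*}
\square \brs{\phi}^2 &= -2 \brs{\N \phi}^2 - 2 \brs{\phi}^2 \Delta u - 2 \brs{\phi}^4 + 2 R_\Sigma e^{-u} \brs{\phi}^2,\\
\square \tfrac12 \brs{\N u}^2 &= - \brs{\N^2 u}^2 - \tfrac12 \brs{\phi}^2 \brs{\N u}^2 + 2 \IP{\N \phi, \N u \otimes \phi} + R_\Sigma e^{-u} \brs{\N u}^2.
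\end{align*}
Add these and complete the squares.
\end{proof}

Now let $\Sigma = S^2$. In a stereographic coordinate $z$, write $g = e^w \brs{dz}^2$ and define the \emph{Schwarzian}
\[
q = w_{zz} - \tfrac12 w_z^2.
\]
Under a holomorphic change of coordinate, $q\, dz^2$ changes by the Schwarzian derivative of the transition map, and this vanishes for M\"obius maps. Thus $q\, dz^2$ is a global quadratic differential, with norm $\brs{q}_g := e^{-w} \brs{q}$.

\begin{lemma} \label{l:Schwarzian}
With $\square$ acting on $q$ as a function of $(z,t)$,
\begin{equation} \label{f:q}
R_z = -4 e^{-w} q_{\bar z}, \qquad \square q = -8 e^{-w} w_z q_{\bar z} + \N_z \N_z \brs{\phi}^2,
\end{equation}
where $\N_z \N_z = \del_z^2 - w_z \del_z$. Moreover, for $t_1 < t_2$,
\begin{equation} \label{f:qmax}
\max \brs{q}_g (t_2) \leq \max \brs{q}_g (t_1) + \int_{t_1}^{t_2} \max \big| \N^2 \brs{\phi}^2 \big|\, dt.
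\end{equation}
\end{lemma}

\begin{proof}
The first identity comes from differentiating $R = -4 e^{-w} w_{z \bar z}$. Since $\del_t w = -S$,
\[
\del_t q = - (\del_z - w_z) S_z = (\del_z - w_z) \left( 4 e^{-w} q_{\bar z} \right) + \N_z \N_z \brs{\phi}^2,
\]
which is the second. At a given point and time, a M\"obius change of $z$ arranges $w_z = 0$. Since $\square w = \brs{\phi}^2 \geq 0$, at that point
\[
\square \brs{q}_g^2 = e^{-2w} \left( \square \brs{q}^2 - 2 \brs{q}^2 \square w \right) \leq 2 e^{-2w} \brs{q} \brs{\square q} \leq 2 \brs{q}_g \big| \N^2 \brs{\phi}^2 \big|.
\]
The maximum principle gives (\ref{f:qmax}).
\end{proof}

\subsection{Higher regularity}

\begin{prop} \label{p:regularity}
\leavevmode
\begin{enumerate}
\item Suppose $(u,\phi)$ solves (\ref{f:system}) on $[0,\ell)$, $\ell \leq \infty$, with $\brs{u} \leq K$. Then $(u, \phi)$ is bounded in $C^m(\Sigma \times [\epsilon, \ell))$ for all $m$ and all $\epsilon > 0$. The bound depends only on $K, m, \epsilon, k$ and the isometry class of $g_\Sigma$.
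\item If $T < \infty$, then $u$ is not bounded below on $\Sigma \times [0,T)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By translating in time we may assume $\ell \leq 1$. Lemma \ref{l:W} gives $\square W \leq 4 e^{-u} W$, while
\[
\square e^{-u} = - e^{-u} \left( \brs{\phi}^2 + \brs{\N u}^2 \right) + R_\Sigma e^{-2u} \leq - e^{-u} W + 2 e^{-2u}.
\]
With $B = 4 + e^K$ we get $\square (tW + B e^{-u}) \leq 2 B e^{2K}$, so $\brs{\phi}^2 \leq W \leq C/t$. Now write (\ref{f:system}) as
\[
\del_t u - e^{-u} \Delta_\Sigma u = \brs{\phi}^2 - R_\Sigma e^{-u}, \qquad \del_t \phi - e^{-u} \Delta_\Sigma \phi = - \phi\, \del_t u.
\]
Away from $t = 0$ the first equation is uniformly parabolic with bounded right side. Hence $u$ is bounded in a H\"older space, and then in $W^{2,1}_p$ for all $p < \infty$. The second equation now bounds $\phi$ in $W^{2,1}_p$, and so in a H\"older space. Schauder estimates, applied to the two equations in turn, give all higher bounds.

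(2) If $u$ is bounded below, then $\square W \leq CW$, so $W$ is bounded on $[0,T)$. Then $\square u \leq C$, so $u$ is bounded. By (1), $u$ and $\phi$ extend smoothly to time $T$, and so does $\mu$ because $\del_t \mu = *d\phi$. This contradicts the maximality of $T$.
\end{proof}

\subsection{The case \texorpdfstring{$\chi(\Sigma) \leq 0$}{of nonpositive Euler characteristic}}

\begin{prop} \label{p:area}
If $\chi \leq 0$, then $T = \infty$, $\| du \|_{L^2} \leq C$, and $A/t \to -4\pi\chi$ as $t \to \infty$.
\end{prop}

\begin{proof}
By (\ref{f:min}), $u$ is bounded below, so $T = \infty$ by Proposition \ref{p:regularity}. Jensen's inequality gives $\overline u \leq \log (A/A_\Sigma)$, and therefore
\[
\mathcal E := \LL(u) + E - 4\pi\chi \log (A/A_\Sigma) \geq \tfrac12 \| du \|_{L^2}^2 + E.
\]
By Cauchy--Schwarz, $\int S^2 dV_g \geq (A')^2/A$. Since $A' = E - 4\pi\chi \geq E$, Lemma \ref{l:energy} yields
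\[
\mathcal E' \leq - \frac{A' (A' + 4\pi\chi)}{A} = - \frac{A' E}{A} \leq - \frac{E^2}{A}.
\]
Thus $\|du\|_{L^2}$ and $E$ are bounded, $A \leq C(1+t)$, and $\int_0^\infty \frac{E^2}{1+s}\, ds < \infty$. For any $t_0 < t$,
\[
\int_{t_0}^t E\, ds \leq (1+t) \left( \int_{t_0}^\infty \frac{E^2}{1+s}\, ds \right)^{1/2}.
\]
Taking $t_0$ large shows that $\int_0^t E\, ds = o(t)$, and the claim about $A$ follows.
\end{proof}

\subsection{The case \texorpdfstring{$\chi(\Sigma) > 0$, $c_1(M) = 0$}{of the trivial bundle over the sphere}} \label{ss:trivial}

Let $U$ solve the linear problem
\[
\square U = -2 e^{-u}, \qquad U(0) = 0,
\]
and set
\[
\til g = e^U g_\Sigma, \qquad \psi = u - U, \qquad \sigma = - \del_t U.
\]
Thus $g = e^\psi \til g$ and $\del_t \til g = - \sigma \til g$. Let $\til R$ and $\til A$ be the scalar curvature and area of $\til g$.

\begin{lemma} \label{l:companion}
We have $\brs{\psi} \leq C$, $\sigma > 0$ and $\til R\, dV_{\til g} = \sigma\, dV_g$. Moreover $T < \infty$ and $A \geq c\,(T-t)$.
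\end{lemma}

\begin{proof}
Since $\square \psi = \brs{\phi}^2 \geq 0$, $\psi$ is bounded below. Since $\zeta = 0$, we have $\square f = 0$ and $\Delta f = \phi$. So (\ref{f:Bochner}) gives $\square \brs{\N f}^2 \leq -2 \brs{\N^2 f}^2 \leq - \brs{\phi}^2$. Hence $\square (\psi + \brs{\N f}^2) \leq 0$, and $\psi$ is bounded above.

The equation for $U$ says that $e^u \sigma = 2 - \Delta_\Sigma U$, which is the curvature identity. Differentiating in time gives $\del_t (e^u \sigma) = \Delta_\Sigma \sigma$, that is, $\square \sigma = S \sigma$. Initially $\sigma = 2 e^{-u} > 0$, so $\sigma$ stays positive.

Finally, $\int \sigma\, dV_g = 8\pi$ by Gauss--Bonnet, so $\til A' = - \int e^{-\psi} \sigma\, dV_g \leq -c$. As $\til A$ is positive and comparable to $A$, the last two claims follow.
\end{proof}

The next monotonicity formula mixes the two metrics.

\begin{prop} \label{p:mixed}
We have
\[
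\frac{d}{dt} \left( \LL(U) - 8\pi \log A \right) \leq - \frac{8\pi E}{A}.
\]
Consequently $\int_0^T \frac{E}{A}\, dt < \infty$, and for every $t_0 \in [0,T)$ there is a round metric $\gamma$ with $\til g_{t_0} = e^v \gamma$ and $\|dv\|_{L^2} \leq C$.
\end{prop}

\begin{proof}
By (\ref{f:variation}) and Cauchy--Schwarz,
\[
\LL(U)' = - \int_\Sigma \sigma^2 dV_g \leq - \frac{(8\pi)^2}{A}, \qquad \text{while} \qquad (- 8\pi \log A)' = \frac{8\pi (8\pi - E)}{A}.
\]
Adding these gives the inequality. Since $A$ and $\til A$ are comparable, Lemma \ref{l:balanced} provides at each time a round metric $\gamma$ with $\frac18 \|dv\|_{L^2}^2 \leq \LL(U) - 8\pi \log A + C$. This bounds $\|dv\|_{L^2}$ from above and the monotone quantity from below.
\end{proof}

Positivity of the curvature of $\til g$ turns this integral bound into a pointwise one.

\begin{prop} \label{p:noncollapse}
We have $A \leq C(T-t)$. Moreover there is $\delta \in (0, \frac18]$ with the following property. For every $t_0 \in [0,T)$, with $\tau_0 = T - t_0$, there is a round metric $\gamma$ such that
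\[
c\, \tau_0\, \gamma \leq g_t \leq C \tau_0\, \gamma \qquad \text{for } \ \delta \tau_0 \leq t - t_0 \leq 4 \delta \tau_0.
\]
The constants do not depend on $t_0$.
\end{prop}

\begin{proof}
Take $\gamma$ from Proposition \ref{p:mixed}, use it as background, and write $\til g_t = e^{v(t)} \gamma$ for all $t$. Let $A_0 = A(t_0)$. By Jensen's inequality and (\ref{f:Trudinger}), both $e^{\overline v(t_0)}$ and $\| e^{v(t_0)} \|_{L^2(\gamma)}$ are comparable to $A_0$.

The Green function $\Gamma(x,y) = \frac{1}{2\pi} \log \frac{2}{\brs{x-y}}$ of the unit sphere is nonnegative and square integrable in $y$. With $C_0 = 2 \int \Gamma(x, \cdot)\, dV_\gamma$ it gives
\[
v(x) - \overline v = \int_\Sigma \Gamma(x, \cdot) \left( 2 - \Delta_\gamma v \right) dV_\gamma - C_0.
\]
By Lemma \ref{l:companion}, $2 - \Delta_\gamma v = e^\psi \sigma e^v = - e^\psi \del_t e^v$, and this is positive. Therefore
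\begin{equation} \label{f:Green}
- C_0 \leq v(x,t) - \overline v(t) \leq - C \int_\Sigma \Gamma(x, \cdot)\, \del_t e^v\, dV_\gamma.
\end{equation}

The left inequality at time $t_0$ gives $g_{t_0} \geq c_0 A_0 \gamma$ for a uniform $c_0 > 0$. By (\ref{f:min}),
\[
g_t \geq \left( c_0 A_0 - 2(t - t_0) \right) \gamma \qquad \text{for } t \in [t_0, T).
\]
Proposition \ref{p:regularity}(2) then forces $c_0 A_0 \leq 2 \tau_0$, which is the area bound. Since $A_0 \geq c \tau_0$, we can choose $\delta > 0$ independent of $t_0$ with $16 \delta \tau_0 \leq c_0 A_0$. Then $\delta \leq \frac18$, and $g_t \geq \frac12 c_0 A_0 \gamma$ for $0 \leq t - t_0 \leq 4 \delta \tau_0$.

For the upper bound, integrate the right inequality of (\ref{f:Green}) in time. Since $v$ decreases in time,
\[
(t - t_0) \left( v(x,t) - \overline v(t_0) \right) \leq \int_{t_0}^t \left( v(x,s) - \overline v(s) \right) ds \leq C \int_\Sigma \Gamma(x, \cdot)\, e^{v(t_0)} dV_\gamma \leq C A_0.
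\]
Hence $v(t) \leq \log \tau_0 + C$ once $t - t_0 \geq \delta \tau_0$. As $\psi$ is bounded, this completes the proof.
\end{proof}

\subsection{The case \texorpdfstring{$\chi(\Sigma) > 0$, $c_1(M) \neq 0$}{of a nontrivial bundle over the sphere}}

\begin{prop} \label{p:Theta}
Let $a = \frac12 \brs{\zeta}^2 > 0$. For any round background metric, the function
\[
\Theta = e^{u/2} \left( 1 + \tfrac12 \brs{\N f}^2 \right) + a\, e^{-u/2}
\]
satisfies $\square \Theta \leq 0$. In particular $\brs{u} \leq C$.
\end{prop}

\begin{proof}
Put $N = \brs{\N f}^2$ and $X = \IP{\N u, \N f} \in \mathfrak t^k$, so that $\brs{X}^2 \leq N \brs{\N u}^2$. By (\ref{f:system}), (\ref{f:Bochner}) and Lemma \ref{l:potential},
\begin{align*}
\square e^{\pm u/2} &= e^{\pm u/2} \left( \pm \tfrac12 \brs{\phi}^2 \mp e^{-u} - \tfrac14 \brs{\N u}^2 \right),\\
\square N &= -2 \brs{\N^2 f}^2 - \brs{\phi}^2 N - 2 e^{-u} \IP{\zeta, X}.
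\end{align*}
Summing over orthonormal components of $f$ in the term $\N^2 f(\N u, \N f)$, the product rule gives
\begin{align*}
e^{-u/2}\, \square \Theta ={}& \left( 1 + \tfrac12 N \right) \left( \tfrac12 \brs{\phi}^2 - e^{-u} - \tfrac14 \brs{\N u}^2 \right) - \tfrac12 \brs{\phi}^2 N - e^{-u} \IP{\zeta, X}\\
& - \brs{\N^2 f}^2 - \N^2 f (\N u, \N f) + a e^{-u} \left( - \tfrac12 \brs{\phi}^2 + e^{-u} - \tfrac14 \brs{\N u}^2 \right).
\end{align*}
A trace-free symmetric form $B$ on a surface has operator norm $\brs{B}/\sqrt 2$. Splitting off the trace of $\N^2 f$ and completing the square in its trace-free part, we find
\[
\brs{\N^2 f}^2 + \N^2 f (\N u, \N f) \geq \tfrac12 \brs{\Delta f}^2 + \tfrac12 \IP{\Delta f, X} - \tfrac18 N \brs{\N u}^2.
\]
Insert this, together with $\Delta f = \phi - e^{-u} \zeta$ and $a = \frac12 \brs{\zeta}^2$, to obtain
\begin{align*}
e^{-u/2}\, \square \Theta \leq{}& - \tfrac14 \left( \brs{\N u}^2 + 2 \IP{\phi, X} + N \brs{\phi}^2 \right) - \tfrac12 e^{-u} \left( N + \IP{\zeta, X} + \tfrac14 \brs{\zeta}^2 \brs{\N u}^2 \right)\\
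& - e^{-u} \left( 1 - \IP{\zeta, \phi} + \tfrac14 \brs{\zeta}^2 \brs{\phi}^2 \right).
\end{align*}
Each of the three brackets is nonnegative by Cauchy--Schwarz. So $\max \Theta$ is nonincreasing, which bounds both $e^{u/2}$ and $e^{-u/2}$.
\end{proof}

\section{Global existence and convergence} \label{s:convergence}

\subsection{The case \texorpdfstring{$\chi(\Sigma) \leq 0$}{of nonpositive Euler characteristic}}

\begin{proof}[Proof of Theorem \ref{t:main}(1) and (2)]
Proposition \ref{p:area} gives $T = \infty$. Let $\kappa = - R_\Sigma/2 \in \{0,1\}$ and $\rho_t = e^u/2t$. Then $\rho_t \geq \kappa$ by (\ref{f:min}), and $\int \rho_t\, dV_\Sigma \to -2\pi\chi = \kappa A_\Sigma$ by Proposition \ref{p:area}. Hence $\rho_t \to \kappa$ in $L^1$. For $t \geq 1$ we have $e^{\overline u} \leq A/A_\Sigma \leq Ct$, so (\ref{f:Trudinger}) bounds $\rho_t$ in $L^3$. By interpolation $\rho_t \to \kappa$ in $L^2$, and so $\sqrt{\rho_t} \to \kappa$ in $L^4$.

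Let $d_t$ and $d_\Sigma$ be the distance functions of $g_t/2t$ and $g_\Sigma$, so that $d_t \geq \kappa\, d_\Sigma$. Take any sequences $t_j \to \infty$ and $x_j \to x$. The functions $r_j = d_{t_j}(x_j, \cdot)$ vanish at $x_j$ and satisfy $\brs{dr_j}_\Sigma \leq \sqrt{\rho_{t_j}}$ almost everywhere. By Morrey's inequality, a subsequence converges uniformly, and weakly in $W^{1,4}$, to a function $r$ with $r(x) = 0$ and $\brs{dr}_\Sigma \leq \kappa$. Thus $r \leq \kappa\, d_\Sigma(x, \cdot)$. As the sequences were arbitrary, $d_t \to \kappa\, d_\Sigma$ uniformly on $\Sigma \times \Sigma$.

Finally, $\pi : (M, G_t/2t) \to (\Sigma, g_t/2t)$ is a Riemannian submersion whose fibers have diameter $O(t^{-1/2})$. So the two families have the same Gromov-Hausdorff limit.
\end{proof}

\subsection{The case \texorpdfstring{$\chi(\Sigma) > 0$}{of the sphere}, trivial bundle}

\begin{proof}[Proof of Theorem \ref{t:main}(3)]
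By Lemma \ref{l:companion} and Proposition \ref{p:noncollapse}, $T < \infty$ and $A$ is comparable to $\tau = T - t$. Set
\[
\tau_j = (1-\delta)^j T, \qquad t_j = T - \tau_j, \qquad I_j = [t_j, t_{j+1}].
\]
For $j \geq 3$, Proposition \ref{p:noncollapse} at time $t_{j-3}$ gives a round metric $\gamma_j$ such that $g_t$ is comparable to $\tau_j \gamma_j$ on $[t_{j-2}, t_{j+1}]$. We call the solution rescaled by $\tau_j$, with background $\gamma_j$, the \emph{$j$-th rescaled flow}. By Proposition \ref{p:regularity}(1), it is bounded in every $C^m$ on the interval corresponding to $I_{j-1} \cup I_j$, uniformly in $j$. The rescaled lengths of $I_{j-1}$ and $I_j$ do not depend on $j$.

\emph{Step 1: decay of $\phi$.} By Proposition \ref{p:mixed}, the numbers
\[
\epsilon_j = \tau_j^{-1} \int_{I_{j-1} \cup I_j} E\, dt
\]
are summable. In the $j$-th rescaled flow, $\epsilon_j$ is the squared space-time $L^2$ norm of $\phi$. There $\square \phi = S \phi$ is a linear equation with uniformly smooth coefficients, so interior estimates give $\|\phi\|_{C^2}^2 \leq C \epsilon_j$ on $I_j$. In the original scale,
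\begin{equation} \label{f:phidecay}
\tau_j \brs{\phi}^2 + \tau_j^2 \big| \N^2 \brs{\phi}^2 \big| \leq C \epsilon_j \qquad \text{on } \Sigma \times I_j.
\end{equation}

\emph{Step 2: decay of the Schwarzian.} Let $b_j = \tau_j \max_{\Sigma \times [0, t_{j+1}]} \brs{q}_g$. By (\ref{f:qmax}) and (\ref{f:phidecay}),
\[
b_j \leq (1 - \delta)\, b_{j-1} + C \epsilon_j,
\]
so $b_j$ is summable too. Cover $\Sigma$ by the unit disks of two stereographic charts of $\gamma_j$, and consider the $j$-th rescaled flow, $j \geq 4$, on $\{\brs{z} \leq 2\} \times (I_{j-1} \cup I_j)$. There $\brs{q} \leq C b_j$. Also, the second equation of (\ref{f:q}) is linear and uniformly parabolic in $q$, with uniformly smooth coefficients and a source of size at most $C(\epsilon_{j-1} + \epsilon_j)$. The interior $W^{2,1}_p$ estimate with $p > 4$ therefore gives $\brs{q_{\bar z}} \leq C (b_j + \epsilon_{j-1} + \epsilon_j)$ on $\{\brs{z} \leq 1\} \times I_j$. By the first equation of (\ref{f:q}), this controls the gradient of the scalar curvature. Returning to the original scale and using (\ref{f:phidecay}),
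\[
\tau_j \left( \osc R + \max \brs{\phi}^2 \right) \leq C (b_j + \epsilon_{j-1} + \epsilon_j) \qquad \text{on } I_j.
\]
The right side is summable, so
\begin{equation} \label{f:summable}
\tau \osc R \to 0, \qquad \tau \max \brs{\phi}^2 \to 0, \qquad \int_0^T \osc S\, dt < \infty.
\end{equation}

\emph{Step 3: convergence of the base.} We return to a fixed background. Since
\[
\brs{\del_t (u - \log A)} = \brs{S - \frac{1}{A} \int_\Sigma S\, dV_g} \leq \osc S,
\]
the function $u - \log A$ converges uniformly as $t \to T$. By (\ref{f:summable}), $E \to 0$, so $A' \to -8\pi$ and $A/\tau \to 8\pi$. Hence $u - \log 2\tau$ converges uniformly. Proposition \ref{p:regularity}(1), applied after rescaling by $\tau$, now bounds $u - \log 2\tau$ and $\sqrt\tau\, \phi$ in every $C^m(\Sigma)$. By interpolation, $g_t/2\tau$ converges smoothly and $\sqrt\tau\, \phi \to 0$ smoothly. The limit metric has area $4\pi$, and it has constant curvature by (\ref{f:summable}), so its curvature is $1$.

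\emph{Step 4: convergence of the total space.} The connection $\mu_t - *df_t$ is flat and independent of $t$, by Lemmas \ref{l:reduction} and \ref{l:potential}. As $\Sigma$ is simply connected, there is a trivialization $M = \Sigma \times T^k$ in which $\mu_t = d\theta + *df_t$. Substitute $\theta = \theta_0 + \sqrt{2\tau}\, y$ for any $\theta_0$. This is injective on balls in $\mathbb R^k$ whose radii tend to infinity, and it gives
\[
\frac{G_t}{2\tau} = \frac{g_t}{2\tau} + \brs{dy + \frac{*df}{\sqrt{2\tau}}}_h^2.
\]
By Step 3, $\Delta_\Sigma \big( f/\sqrt{2\tau} \big) = \frac{e^u}{2\tau} \sqrt{2\tau}\, \phi \to 0$ smoothly. Hence $df/\sqrt{2\tau} \to 0$ smoothly, and $G_t/2\tau$ converges to the product metric.
\end{proof}

\subsection{The case \texorpdfstring{$\chi(\Sigma) > 0$}{of the sphere}, nontrivial bundle}

\begin{proof}[Proof of Theorem \ref{t:main}(4)]
By Propositions \ref{p:Theta} and \ref{p:regularity}, $T = \infty$ and $(u, \phi)$ is bounded in every $C^m$ for $t \geq 1$. In particular $\LL(u) + E$ is bounded below. By Lemma \ref{l:energy} there are times $t_j \to \infty$ along which $(g, \phi)$ converges smoothly to a pair $(g_\infty, \phi_\infty)$ with $\phi_\infty$ constant and $R_\infty = \brs{\phi_\infty}^2$. Its area $A_\infty$ satisfies $A_\infty \phi_\infty = 4\pi\zeta$ and $A_\infty \brs{\phi_\infty}^2 = 8\pi$. Thus $A_\infty = 4\pi a$ and $\phi_\infty = \zeta/a$, and $g_\infty/a$ is round.

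Now take $g_\Sigma = g_\infty/a$ as background, and define $u$, $f$ and $\Theta$ accordingly. Along $t_j$ we have $u \to \log a$ and $\Delta_\Sigma f = e^u \phi - \zeta \to 0$ smoothly. Hence
\[
\Theta - 2\sqrt a = e^{-u/2} \left( e^{u/2} - \sqrt a \right)^2 + \tfrac12 e^{u/2} \brs{\N f}^2
\]
tends to zero uniformly along $t_j$. Its maximum is nonincreasing by Proposition \ref{p:Theta}, so it tends to zero uniformly as $t \to \infty$. Therefore $u \to \log a$ and $df \to 0$ uniformly, and by interpolation smoothly. We conclude that $g_t \to a\, g_\Sigma$ and $F = (\zeta + \Delta_\Sigma f)\, \omega_\Sigma \to \zeta\, \omega_\Sigma$ smoothly.
\end{proof}

\end{document}
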